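\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Refine}{\operatorname{Refine}}

\title{A Simple Approximation Algorithm for\\ Global Minimum Cut in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mosenzon and, independently, Quanrud showed that a $(1+\epsilon)$-approximate global minimum edge-cut or vertex-cut of a directed $m$-edge graph with polynomially bounded weights can be found in randomized time $O(m^{1+o(1)}/\epsilon)$. We give a simpler proof of this result. It covers the rooted variants and keeps Mosenzon's logarithmic dependence on the largest weight.

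Our algorithm maintains a partition of the vertices. In each round, it divides every large part along a minimum cut with fresh random sources, and searches every small part directly. The analysis exhibits one near-optimal set that is never divided. The proof needs no hierarchy of terminals, no sparsifiers, and no reduction from the global problem to the rooted one. Its only non-elementary ingredient is almost-linear-time maximum flow.
\end{abstract}

\section{Introduction}

Since maximum flow can be computed in almost-linear time \cite{vdBCK23}, a natural way to solve a cut problem quickly is to reduce it to a few flow computations. We study such reductions for two problems on a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges. In Global Minimum Edge-Cut, the edges are weighted. An \emph{edge-cut} is a partition $(X,Y)$ of $V$ with $X,Y\ne\emptyset$, and its weight is that of the edges leading from $X$ to $Y$. In Global Minimum Vertex-Cut, the vertices are weighted. A \emph{vertex-cut} is a partition $(L,S,R)$ of $V$ in which $L,R\ne\emptyset$ and no edge leads from $L$ to $R$, and its weight is that of $S$. Both problems ask for the lightest cut.

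The classical algorithms of Hao and Orlin \cite{HO94} for edge-cuts and of Henzinger, Rao and Gabow \cite{HRG00} for vertex-cuts take $\tilde O(mn)$ time. For polynomially bounded weights, Cen et al.\ \cite{CLN21} obtained $(1+\epsilon)$-approximations in $\tilde O(n^2/\epsilon^2)$ time. Mosenzon \cite{Mos25}, building on Chuzhoy, Mosenzon and Trabelsi \cite{CMT26}, and independently Quanrud \cite{Qua25}, brought this down to $O(m^{1+o(1)}/\epsilon)$ for both problems. At the same time, Jiang et al.\ \cite{JLSW25} gave an almost-linear-time polylogarithmic approximation for edge-cuts.

This paper gives a shorter route to the main theorems of \cite{Mos25}. The proofs in \cite{Mos25,Qua25} have three stages. They solve the rooted edge problem by a recursion over sampled terminals and contracted graphs, adapt the solution to vertex weights, and then reduce the global vertex problem to the rooted one. We solve the global vertex problem directly, by a loop whose only state is a partition of $V$. The other three problems are special cases of it.

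We keep the flow problem used in \cite{Mos25,Qua25}, but use its solution differently. Those algorithms retain one side of each minimum cut and contract the other into the root. We retain both sides, and show that a suitably chosen near-optimal set always lies within one of them.

\paragraph{Related work.}
Fleischmann, Li, Saranurak and Wang \cite{FLSW26} recently found an \emph{exact} $m^{1+o(1)}$-time algorithm for edge-cuts with polynomially bounded weights. In that setting their result is stronger than the one proved here. It relies on several further tools, and it does not treat vertex-cuts. Table~\ref{tab} compares the proofs.

\begin{table}[t]
\centering\small
\caption{What each proof uses in addition to maximum flow.}\label{tab}
\smallskip
\begin{tabularx}{\linewidth}{l Y Y}
\toprule
 & \textbf{Core algorithm} & \textbf{Further steps for global vertex-cuts}\\
\midrule
\cite{Mos25} & Hierarchy of terminal batches, each with a sparsifier obeying four invariants & Vertex version of the sparsifiers; global-to-rooted reduction\\
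\addlinespace
\cite{Qua25} & Recursion on terminal sets and contracted graphs & Auxiliary edge-capacitated graph; global-to-rooted reduction\\
\addlinespace
\cite{FLSW26} & Arborescence packing theorem and decomposition, flow rounding, heavy-light decomposition, cut recovery of \cite{CLN21} & Not treated\\
\addlinespace
This paper & One partition, with the invariant that a fixed set lies inside a part & None\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Our Results}

The first two statements are Theorems 1.1 and 1.2 of \cite{Mos25}, and the third combines Theorems 1.5 and 1.6 of that paper.

\begin{theorem}\label{thm:edge}
Let $G$ be a directed $m$-edge graph with edge weights in $\{1,\dots,W\}$, and let $\epsilon\in(0,1)$. In time $O(m^{1+o(1)}\log W/\epsilon)$, a randomized algorithm can compute an edge-cut of $G$ whose weight, with probability at least $1/2$, is within a factor $1+\epsilon$ of the minimum.
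\end{theorem}

\begin{theorem}\label{thm:vertex}
Let $G$ be a directed $m$-edge graph with vertex weights in $\{1,\dots,W\}$ that has a vertex-cut, and let $\epsilon\in(0,1)$. In time $O(m^{1+o(1)}\log W/\epsilon)$, a randomized algorithm can compute a vertex-cut of $G$ whose weight, with probability at least $1/2$, is within a factor $1+\epsilon$ of the minimum.
\end{theorem}

\begin{theorem}\label{thm:rooted}
Both theorems remain true if a root $r$ is given and only edge-cuts with $r\in Y$, respectively vertex-cuts with $r\in R$, are allowed, provided that such a cut exists.
\end{theorem}

The black-box reduction from global to rooted vertex-cut \cite[Theorem 1.4]{Mos25} is a separate result, which we neither use nor reprove.

\paragraph{Deriving Theorems \ref{thm:edge} and \ref{thm:rooted} from Theorem \ref{thm:vertex}.}
Two routine gadgets suffice. In both, if the computed cut is too heavy to be translated back, we output an arbitrary allowed cut.

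For rooted vertex-cuts, join $r$ by an edge to every other vertex, and raise its weight to $2nW$. Vertex-cuts with $r\in R$ are unaffected, and weigh less than $nW$. No vertex-cut now has $r\in L$, and those with $r\in S$ weigh at least $2nW$. Hence a $(1+\epsilon)$-approximate global cut of the new graph is a $(1+\epsilon)$-approximate rooted cut of $G$.

For edge-cuts, subdivide every edge $e$ by a vertex of weight $w(e)$, and give the original vertices weight $2mW$. An edge-cut $(X,Y)$ yields a vertex-cut of the same weight, which is at most $mW$: let $S$ be the edges from $X$ to $Y$, and let $L$ consist of $X$ and the edges inside $X$. Conversely, let $(L,S,R)$ weigh less than $2mW$, so that $S\subseteq E$. The head of an edge in $L$ lies in $L$, and the tail of an edge in $R$ lies in $R$, so both $L$ and $R$ meet $V$. Thus $(L\cap V,R\cap V)$ is an edge-cut. Its weight is at most $w(S)$, since an edge from $L\cap V$ to $R\cap V$ can only lie in $S$. Both translations keep each original vertex on its side, so they apply to the rooted problem as well.

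\subsection{Technical Overview}

Let $f(X)$ be the weight of the out-neighbors of a vertex set $X$, and let $\vol(X)$ be the sum of its out-degrees. Given $B\subseteq P\subseteq V$, one flow computation of size $O(\vol(P))$ finds a set $A\subseteq P$ that minimizes
\[
 f(A)+\phi\cdot\vol(A)-\lambda\cdot|A\cap B|.
\]
The reward $\lambda$ draws into $A$ the vertices of $B$ that lie behind light cuts. The penalty $\phi$ forces $\vol(A)\le\lambda|B|/\phi$. This objective, the volume bound, and the idea of uncrossing $A$ with a good cut all come from \cite{Mos25,Qua25}. There the terminals are fixed in advance and repeatedly halved, and each half $B$ receives its own set $A$. These sets may overlap, and the analysis follows one terminal down the recursion.

We follow a set instead. Suppose that $X^*$ is \emph{extreme} for $g=f+\phi\vol$, meaning that each of its nonempty proper subsets has a strictly larger value of $g$. Then submodularity places $X^*$ inside $A$ or inside $P\setminus A$, \emph{whatever $B$ is}. So we may sample $B$, replace $P$ by these two sets, and forget $B$. A sample that misses $X^*$ does no harm, and a sample that hits it halves the volume of its part. The parts are disjoint, so processing all of them costs one flow of size $O(m)$.

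The set $X^*$ must also be large enough to be hit. We obtain it by minimizing $f(X)$ plus a small multiple of $\ln\vol(X)$. By concavity, the minimizer is extreme for a penalty $\phi$ that is inversely proportional to its own volume, which is what the sampling requires.

None of this involves a root, because $A$ is only used to divide a part and need not define a cut. A vertex on the far side of the cut is needed only when a part has become small. At that point each part can choose its own, by the pair-sampling rule that \cite{CMT26}, following \cite{CT25}, use for balanced cuts.

Extreme sets are a classical tool in undirected connectivity augmentation \cite{NGM97}, and Cen, Li and Panigrahi \cite{CLP22} compute them by dividing an undirected graph along cuts that they do not cross. Optimizing with a slowly varying correction for size is familiar from the extraction of expander subgraphs \cite{KS96}. What is new here, to our knowledge, is the partition process for directed graphs and its analysis.

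\subsection{Organization}

Section~\ref{sec:prelims} collects notation and standard facts, and Section~\ref{sec:alg} proves Theorem~\ref{thm:vertex}. Appendix~\ref{sec:estimate} supplies a coarse estimate of the optimum, which matters only when $W$ is superpolynomial.

\section{Preliminaries}\label{sec:prelims}

Graphs have no loops or parallel edges. In running times we take $W\ge2$ and $n=O(m)$, and $\tilde O$ suppresses factors polylogarithmic in $m$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\paragraph{Basic Notation.}
For a function $p$ on the vertices and a set $X\subseteq V$, let $p(X)=\sum_{v\in X}p(v)$. The \emph{volume} of $X$ is $\vol(X)=\sum_{v\in X}\deg^+(v)$. Let $N^+(X)$ be the set of vertices outside $X$ that receive an edge from $X$, and let $N^+[X]=X\cup N^+(X)$. We abbreviate $N^+[\{v\}]$ to $N^+[v]$.

\paragraph{Vertex-Cuts as Sets.}
Given vertex weights $w$, define $f(X)=w(N^+(X))$ for every $X\subseteq V$. Then $f\ge0$ and $f(\emptyset)=0$. Neighborhoods and volumes always refer to the whole graph. We call $X$ \emph{feasible} if $X\ne\emptyset$ and $N^+[X]\ne V$. A feasible set defines the vertex-cut $(X,N^+(X),V\setminus N^+[X])$, of weight $f(X)$.

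\subsection{Submodularity}

\begin{observation}\label{obs:submod}
For every $p:V\to\mathbb R$, the function $h(X)=f(X)+p(X)$ satisfies $h(X\cap Y)+h(X\cup Y)\le h(X)+h(Y)$ for all $X,Y\subseteq V$.
\end{observation}
\begin{proof}
Write $h(X)=w(N^+[X])-w(X)+p(X)$. The last two terms satisfy the inequality with equality. The first satisfies it because $N^+[X\cup Y]=N^+[X]\cup N^+[Y]$ and $N^+[X\cap Y]\subseteq N^+[X]\cap N^+[Y]$.
\end{proof}

\subsection{Minimization via $s$-$t$ Minimum Cut}

\begin{lemma}[\cite{vdBCK23}]\label{lem:flow}
A minimum $s$-$t$ cut in a directed network with $M$ edges and integral capacities at most $U$ can be found deterministically in time $O(M^{1+o(1)}\log U)$.
\end{lemma}

We apply this lemma only to the following standard closure network \cite{Pic76}.

\begin{corollary}\label{cor:min}
Assume that every vertex of $G$ has an outgoing edge. Let $P\subseteq V$, and let $p(v)$, for $v\in P$, be rationals of absolute value at most $\poly(m)\cdot W$ with a common denominator at most $2m$. Then a set $X\subseteq P$ minimizing $f(X)+p(X)$ can be found in time $\vol(P)\cdot m^{o(1)}\log W$.
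\end{corollary}
\begin{proof}
Let $K=\max_{v\in P}|p(v)|$. The nodes are $s$, $t$, the vertices of $P$, and a copy $u'$ of each $u\in N^+[P]$. Each copy has an edge $(u',t)$ of capacity $w(u)$. Each $v\in P$ has an edge $(s,v)$ of capacity $K+w(v)$, an edge $(v,t)$ of capacity $K+p(v)$, and infinite-capacity edges $(v,u')$ for all $u\in N^+[v]$. The cheapest cut whose source side meets $P$ in $X$ has capacity
\[
 w(N^+[X])+p(X)+w(P\setminus X)+K|P| \;=\; f(X)+p(X)+\bigl(w(P)+K|P|\bigr),
\]
and the last term does not depend on $X$. The network has $O(\vol(P))$ edges. Replace infinity by a number exceeding the sum of the finite capacities, clear the denominator, and apply Lemma~\ref{lem:flow}.
\end{proof}

\subsection{Estimating the Optimum}

The following observation is a bottleneck-path argument, proved in Appendix~\ref{sec:estimate}.

\begin{observation}\label{obs:estimate}
If $G$ is strongly connected and its minimum vertex-cut has weight $\OPT$, then an integer $\beta$ with $\beta\le\OPT\le n\beta$ can be found in time $\tilde O(m\log W)$.
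\end{observation}

\section{Algorithm for Global Minimum Vertex-Cut: Proof of Theorem \ref{thm:vertex}}\label{sec:alg}

If $G$ is not strongly connected, then a sink component defines a cut of weight $0$, and we return it. So assume that $G$ is strongly connected. The minimum weight $\OPT$ of a vertex-cut is then positive, and so is every out-degree.

Reversing all edges turns each vertex-cut $(L,S,R)$ into $(R,S,L)$. We run the algorithm below on both $G$ and its reverse, and keep the lighter cut. In analyzing the success probability, we may therefore fix a minimum vertex-cut $(L^*,S^*,R^*)$ with $w(L^*)\le w(R^*)$.

\paragraph{Main Loop.}
The procedure $\Refine(\lambda,\nu)$ takes two positive integers, a reward $\lambda$ and a volume threshold $\nu$. Let
\[
 g(X)=f(X)+\frac{2\lambda}{\nu}\vol(X).
\]
To \emph{sample from} a set $P$ means to pick $v\in P$ with probability $\deg^+(v)/\vol(P)$. The procedure starts with the partition $\{V\}$ and performs $z=\lceil 1024\log^2 m/\epsilon\rceil$ rounds. A round applies one of two steps to each part $P$ present at its start.

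\begin{description}[leftmargin=2em,labelindent=1em]
\item[Split, if $\vol(P)\ge\nu$.] Sample $\lfloor\vol(P)/\nu\rfloor$ times from $P$, independently, and let $B$ be the set of sampled vertices. Find $A\subseteq P$ minimizing $h(A)=g(A)-\lambda|A\cap B|$. Replace $P$ by $A$ and $P\setminus A$, omitting an empty set.

\item[Probe, if $\vol(P)<\nu$.] Sample $x$ from $P$. If $N^+[x]=V$, do nothing. Otherwise pick $y\in V\setminus N^+[x]$ with probability proportional to $w(y)$, and \emph{record} a set $X$ minimizing $f(X)$ subject to $x\in X\subseteq P$ and $y\notin N^+[X]$.
\end{description}

\paragraph{Parameters and Termination.}
Compute $\beta$ by Observation~\ref{obs:estimate}. Run $\Refine(2^i\beta,2^j)$ for all integers $i,j\ge0$ with $2^i\le8n$ and $2^j\le2m$. Every recorded set is feasible, and we return the cut defined by the one of least value $f$. If nothing was recorded, we use any vertex of out-degree less than $n-1$ as the feasible set.

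\paragraph{Running Time Analysis.}
A split is one application of Corollary~\ref{cor:min}. So is a probe: apply the corollary to $\{v\in P: y\notin N^+[v]\}$, with $p(x)=-w(V)$ and $p=0$ elsewhere. The objective is then negative exactly on the sets containing $x$.

To pick $y$, fix an order of $V$ and compute the prefix sums of the weights once. The set $V\setminus N^+[x]$ is a union of at most $\deg^+(x)+2$ intervals. We choose an interval by weight, and then a vertex in it by binary search, using $\tilde O(\deg^+(x))$ arithmetic operations.

Processing $P$ therefore takes time $\vol(P)\cdot m^{o(1)}\log W$. The volumes of the parts sum to $m$, and there are $O(\log^4m/\epsilon)$ rounds over all calls. The total time is $O(m^{1+o(1)}\log W/\epsilon)$.

\paragraph{Correctness Analysis.}
Let $\gamma=\epsilon/\log m<1$. The analysis rests on one claim, proved in Section~\ref{sec:round}.

\begin{claim}\label{cl:round}
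There are a nonempty set $X^*$ with $f(X^*)\le(1+\epsilon)\OPT$ and a pair $(\lambda,\nu)$ tried by the algorithm with the following properties. Whenever a round of $\Refine(\lambda,\nu)$ starts with $X^*$ inside a part $P$:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{p1} it ends with $X^*$ inside a part $P'\subseteq P$; and
\item\label{p2} with probability at least $\gamma/128$ over its own random choices, it is \emph{successful}, meaning that $\vol(P')\le\vol(P)/2$ or that a set $X$ with $f(X)\le f(X^*)$ is recorded.
\end{enumerate}
\end{claim}

Consider the call given by the claim. By \ref{p1}, the set $X^*$ always lies in one part. The volume of that part starts at $m$, never grows, and stays at least $1$, so it is halved at most $\log m$ times. By \ref{p2}, the number of successful rounds stochastically dominates a binomial variable of mean $z\gamma/128\ge8\log m$. By the Chernoff bound, this number exceeds $\log m$ with probability at least $1-m^{-2}\ge3/4$. In that case some round records a set of value at most $(1+\epsilon)\OPT$. This proves Theorem~\ref{thm:vertex}.\footnote{If only fair coins are available, generate random integers by rejection sampling and stop at four times the bound on the expected running time. The success probability is still at least $1/2$.}

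\subsection{Analysis of a Single Round: Proof of Claim \ref{cl:round}}\label{sec:round}

Among the nonempty subsets $X$ of $L^*$, let $X^*$ minimize
\[
 f(X)+\gamma\,\OPT\cdot\ln\vol(X),
\]
and let $\mu=\vol(X^*)$. We have $f(L^*)\le\OPT$, and nonempty sets have volumes in $[1,m]$. Comparing $X^*$ with $L^*$ therefore gives $f(X^*)\le\OPT+\gamma\,\OPT\ln m\le(1+\epsilon)\OPT$.

Choose $\lambda=2^i\beta$ in the range $[4\,\OPT,8\,\OPT)$, and let $\nu$ be the least power of $2$ strictly above $\min\{m,16\mu/\gamma\}$. The algorithm tries this pair, and
\begin{equation}\label{eq:ratio}
 \mu/\nu\ge\gamma/32.
\end{equation}

\begin{observation}\label{obs:extreme}
If $\nu\le m$, then $g(X^*)<\lambda$, and $g(X^*)<g(Y)$ for every nonempty $Y\subsetneq X^*$.
\end{observation}
\begin{proof}
If $\nu\le m$, then $\nu>16\mu/\gamma$, and so $2\lambda/\nu<\gamma\,\OPT/\mu$. Hence $g(X^*)\le(1+\epsilon+\gamma)\OPT<\lambda$. For nonempty $Y\subsetneq X^*$ we have $\vol(Y)<\mu$. The choice of $X^*$ and the inequality $\ln a\ge1-1/a$ give
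\[
 f(Y)-f(X^*)\;\ge\;\gamma\,\OPT\ln\frac{\mu}{\vol(Y)}\;\ge\;\frac{\gamma\,\OPT}{\mu}\bigl(\mu-\vol(Y)\bigr)\;>\;\frac{2\lambda}{\nu}\bigl(\mu-\vol(Y)\bigr),
\]
which says that $g(Y)>g(X^*)$.
\end{proof}

Now consider a round that starts with $X^*$ inside a part $P$.

\paragraph{Case 1: $P$ is split.}
Here $\nu\le\vol(P)\le m$, so Observation~\ref{obs:extreme} applies. Let $Y=A\cap X^*$. Since $A\cup X^*\subseteq P$, the choice of $A$ gives $h(A)\le h(A\cup X^*)$. Observation~\ref{obs:submod} then gives $h(Y)\le h(X^*)$, that is,
\begin{equation}\label{eq:uncross}
 g(Y)+\lambda\,|B\cap(X^*\setminus Y)|\;\le\;g(X^*).
\end{equation}
In particular $g(Y)\le g(X^*)$, so $Y=\emptyset$ or $Y=X^*$. This proves \ref{p1}.

Suppose that $B$ meets $X^*$. If $Y$ were empty, \eqref{eq:uncross} would give $\lambda\le g(X^*)$, which is false. So $X^*\subseteq A$. Moreover, $h(A)\le h(\emptyset)=0$ and $f(A)\ge0$ imply
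\[
 \frac{2\lambda}{\nu}\vol(A)\;\le\;\lambda|B|\;\le\;\frac{\lambda}{\nu}\vol(P).
\]
Thus $\vol(A)\le\vol(P)/2$, and the round is successful.

There are at least $\vol(P)/(2\nu)$ samples, and each lands in $X^*$ with probability $\mu/\vol(P)$. By \eqref{eq:ratio}, the set $B$ meets $X^*$ with probability at least $1-e^{-\mu/(2\nu)}\ge1-e^{-\gamma/64}\ge\gamma/128$. This proves \ref{p2}.

\paragraph{Case 2: $P$ is probed.}
The part is unchanged, so \ref{p1} holds. Since $X^*\subseteq L^*$, the set $N^+[X^*]$ is disjoint from $R^*$. Hence, if $x\in X^*$ and $y\in R^*$, then $X^*$ satisfies the constraints of the probe, and the round is successful.

By \eqref{eq:ratio}, we have $x\in X^*$ with probability $\mu/\vol(P)\ge\mu/\nu\ge\gamma/32$. For such an $x$, the set $V\setminus N^+[x]$ contains $R^*$. So $\{x\}$ is feasible, which gives $f(\{x\})\ge\OPT$ and
\[
 w\bigl(V\setminus N^+[x]\bigr)\;\le\;w(V)-\OPT\;=\;w(L^*)+w(R^*)\;\le\;2w(R^*).
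\]
Thus $y\in R^*$ with conditional probability at least $1/2$, and the round is successful with probability at least $\gamma/64$. This proves \ref{p2} and completes the proof of Claim~\ref{cl:round}. \qed

\appendix

\section{Handling Large Weights: Proof of Observation \ref{obs:estimate}}\label{sec:estimate}

Let $\beta$ be the minimum of $\max_{v\in S}w(v)$ over all vertex-cuts $(L,S,R)$. Each such $S$ is nonempty by strong connectivity, so $\beta$ is a vertex weight and $\beta\le\OPT\le n\beta$. We find $\beta$ by binary search over the sorted weights.

Let $u$ be a heaviest vertex. It suffices to decide whether $\beta\le\tau$ for a given $\tau<w(u)$. Call a vertex \emph{heavy} if its weight exceeds $\tau$, and call a path \emph{heavy} if all its inner vertices are. We claim that $\beta\le\tau$ if and only if some vertex has no heavy path to $u$ or no heavy path from $u$. Two graph searches from $u$ test this condition.

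If $(L,S,R)$ has no heavy vertex in $S$, then no heavy path leads from $L$ to $R$. Since $u\in L\cup R$, the condition holds. Conversely, suppose that $v$ has no heavy path to $u$; the other case is the same in the reversed graph. Let $X$ consist of $v$ and the heavy vertices that $v$ reaches by heavy paths. Then $N^+(X)$ has no heavy vertex and $u\notin N^+[X]$. So $X$ is feasible and $\beta\le\tau$. \qed

\end{document}
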